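\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\T}{\mathcal{T}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\En}{\mathscr{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rt}{\varrho}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Random conductances on trees]{Random walks on random conductances on trees: arbitrary laws and the critical case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

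\begin{abstract}
Collevecchio, Huynh and Kious showed that the branching-ruin number of a tree locates the recurrence/transience transition of the random walk on i.i.d.~conductances whose tail at $0$ is regularly varying. Their theorem does not cover the critical trees.

First, we settle the critical cases: when the tail has index $m>0$, the walk is transient if and only if the tree carries a flow with finite energy, for an explicit and in general non-quadratic energy. Second, we remove the assumption on the tail, and identify the critical parameter for every law on every tree. We also characterize the laws for which a criterion by the energy of a deterministic flow exists. Finally, for arbitrary independent conductances, we obtain a necessary and sufficient condition for transience from an annealed version of Thomson's principle.
\end{abstract}

\maketitle

\section{Introduction}

Two questions arise about a random process on a tree which has a phase transition: where the transition takes place, and what happens at that point. For biased random walks and Bernoulli percolation, R.~Lyons answered the first with the \emph{branching number} \cite{L90} and the second with a capacity \cite{L92}. For the Ising model with plus boundary conditions, Pemantle and Peres \cite{PP10} found that the second answer involves a nonlinear capacity.

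On trees of polynomial growth, the first question is often answered by the \emph{branching-ruin number} $br_r(\T)$ of Collevecchio, Kious and Sidoravicius \cite{CKS}, see \eqref{brr}. Collevecchio, Huynh and Kious \cite{CHK} proved this for the random walk on i.i.d.~random conductances (RWRC) with a regularly varying tail at $0$. There are now such results for excited walks \cite{LN,MN}, for the true self-avoiding walk \cite{N}, and for environments in which the conductances are products of independent variables along paths \cite{CNT}. For i.i.d.~conductances with a general law, it is known that RWRC is transient for \emph{all} laws if and only if the branching number exceeds $1$ \cite{AL,PP96}, and that resistances with a finite mean preserve transience \cite{PP96}. We are not aware of an earlier criterion for a given general law, or for the critical trees of \cite{CHK}.

In this paper we answer both questions for RWRC, for every tree and every law. The next two subsections describe the results, starting with the laws considered in \cite{CHK}.

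\subsection{Heavy-tailed conductances at criticality}
Let $\T=(V,E)$ be an infinite, locally finite, rooted tree, and let $(C_e)_{e\in E}$ be i.i.d.~with values in $(0,\infty)$. The walk leaves a vertex through an edge chosen proportionally to its conductance. Suppose for the moment that
\begin{equation}\label{tail}
\bP(C_e\le 1/t)=L(t)\,t^{-m},\qquad t>0,
\end{equation}
where $m>0$ and $L$ is slowly varying at infinity. With $b=br_r(\T)$, Theorem~1 of \cite{CHK} states that RWRC is transient if $(m\wedge1)b>1$ and recurrent if $(m\wedge1)b<1$. The following criterion holds with no condition on $b$. Flows are defined in Section~\ref{sec:flows}, and edges carrying no flow are omitted from the sums.

\begin{theorem}\label{th:rv}
Assume \eqref{tail}. On any infinite, locally finite, rooted tree, RWRC is transient if and only if there is a unit flow $\theta$ from the root to infinity such that
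\begin{equation}\label{crit}
\sum_{e\in E}\theta_e\,\bE\big[1\wedge(\theta_e/C_e)\big]<\infty .
\end{equation}
For $m<1$, this reads $\sum_e\theta_e^{1+m}L(1/\theta_e)<\infty$. For $m>1$, such a flow exists if and only if simple random walk is transient. If $\T$ is spherically symmetric, with $|\T_n|$ vertices at generation $n$, then RWRC is transient if and only if
\[
\sum_{n\ge1}\bE\Big[1\wedge\frac1{|\T_n|\,C_e}\Big]<\infty .
\]
\end{theorem}

For instance, let $L$ converge to a positive constant and let $\T$ be spherically symmetric with $|\T_n|\asymp n^{1/(m\wedge 1)}(\log n)^\beta$, so that $(m\wedge1)b=1$. The walk is then transient exactly when $\beta>1/m$ if $m<1$, when $\beta>2$ if $m=1$, and when $\beta>1$ if $m>1$.

\subsection{Conductances with an arbitrary law}
We now drop \eqref{tail}. The law will appear through the Laplace exponent of the resistance $R_e=1/C_e$,
\[
\Phi(\lambda):=-\log\bE\big[\ee^{-\lambda R_e}\big],\qquad\lambda\ge0 .
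\]
Here is the picture behind our critical parameter. To send a current to infinity, choose a level $\lambda_e$ for each edge, and give up the edges whose conductance is much below their level. An edge is kept with probability about $\ee^{-\Phi(\lambda_e)}$, and it can then carry a current of order $\lambda_e$. High levels leave few edges, and low levels leave poor edges.

Call \emph{barrier} a function $\lambda:E\to[0,1]$ which is non-increasing along every path leading away from the root. With $\Pi$ the set of cutsets and $\sup\emptyset=0$, define
\begin{equation}\label{kappa}
\kappa(\T,\Phi):=\sup\Big\{s>0:\ \sup_{\lambda\text{ barrier}}\ \inf_{\pi\in\Pi}\ \sum_{e\in\pi}\lambda_e\exp\Big(-s\sum_{e'\le e}\Phi(\lambda_{e'})\Big)>0\Big\},
\end{equation}
where $e'\le e$ ranges over the path from the root to $e$, including $e$.

\begin{theorem}\label{th:kappa}
Let $\T$ be an infinite, locally finite, rooted tree, and let the conductances be i.i.d.~with any law on $(0,\infty)$. If $\kappa(\T,\Phi)>1$ then RWRC is transient, and if $\kappa(\T,\Phi)<1$ then it is recurrent.
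\end{theorem}

The case $\kappa=1$ is decided by Theorem~\ref{th:exact}, a less explicit criterion which is necessary and sufficient for all independent conductances. Theorem~\ref{th:dich} shows that there are two kinds of laws. For the first kind, which includes \eqref{tail}, $\kappa$ is always $0$ or $\infty$ and \eqref{crit} is the criterion. For the second kind, both behaviors occur at $\kappa=1$, and no criterion of the form \eqref{crit} exists.

\section{The model}

\subsection{Notation}
The root is $\rt$, the distance from $v$ to $\rt$ is $|v|$, and $\T_n=\{v:|v|=n\}$. We write $u\le v$ if $u$ lies on the path from $\rt$ to $v$, and $v\to w$ if $w$ is a child of $v$. A sum over $v\to w$ is over the children $w$ of $v$. We identify an edge with its endpoint farther from $\rt$, and thus write $R_v$, $\lambda_v$, and so on, for $v\ne\rt$. A \emph{ray} is an infinite self-avoiding path from $\rt$, viewed as a set of edges. The tree is \emph{spherically symmetric} if the number of children of $v$ depends only on $|v|$. Edges which lie on no ray play no role in what follows, so we assume that every vertex has a child.

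\subsection{Cutsets, flows and the branching-ruin number}\label{sec:flows}
A \emph{cutset} is a set of edges which every ray meets exactly once. The branching-ruin number is
\begin{equation}\label{brr}
br_r(\T):=\sup\Big\{\gamma>0:\ \inf_{\pi\in\Pi}\sum_{e\in\pi}|e|^{-\gamma}>0\Big\}.
\end{equation}
A \emph{flow} is a function $\theta:V\to[0,\infty)$ with $\theta_v=\sum_{v\to w}\theta_w$ for all $v$. It is a \emph{unit flow} if $\theta_\rt=1$. A flow is also a measure on rays, giving mass $\theta_v$ to the rays through $v$, and for $f\ge0$ we have
\begin{equation}\label{fubini}
\sum_{v\ne\rt}\theta_vf_v=\int\sum_{v\in\xi}f_v\ \theta(\mathrm d\xi).
\end{equation}
For a barrier $\lambda$, put $A_v=\sum_{\rt<u\le v}\Phi(\lambda_u)$. We say that $(\theta,\lambda)$ is \emph{$s$-admissible} if $\theta$ is a nonzero flow, $\lambda$ is a barrier, and
\begin{equation}\label{adm}
\theta_v\le\lambda_v\ee^{-sA_v}\qquad\text{for all }v\neq\rt .
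\end{equation}
By the max-flow min-cut theorem \cite[Chapter 3]{LP}, nonnegative numbers $(a_e)$ dominate a nonzero flow if and only if $\inf_\pi\sum_{e\in\pi}a_e>0$. Hence $\kappa$ is the supremum of the $s$ for which an $s$-admissible pair exists.

\subsection{Formal definition of the model}
Given independent conductances $C_e\in(0,\infty)$, RWRC is the Markov chain on $V$ which moves from $v$ through an incident edge $e$ with probability $C_e/\sum_{e'\ni v}C_{e'}$. For $|v|\le N$, let $\Res_v^N$ be the effective resistance between $v$ and $\T_N$ in the subtree of descendants of $v$. Thus $\Res^N_v=0$ if $|v|=N$, and
\begin{equation}\label{sp}
\frac1{\Res_v^N}=\sum_{v\to w}\frac1{R_w+\Res_w^N}\qquad\text{if }|v|<N .
\end{equation}
As $N\to\infty$, $\Res^N_\rt$ increases to a limit $\Res$, and the chain is transient if and only if $\Res<\infty$ \cite[Chapter 2]{LP}. This is a tail event. We call RWRC \emph{transient} or \emph{recurrent} according to whether its probability is $1$ or $0$.

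\section{Main results}

\subsection{An exact criterion for independent conductances}
In this subsection, the conductances are independent but need not have the same law. Put
\[
S_v=1+\sum_{\rt<u\le v}R_u,\qquad \F_v=\sigma(R_u:\rt<u\le v).
\]

\begin{definition}
An \emph{adapted flow} is a family $(\Theta_v)_{v\in V}$ of nonnegative random variables such that $\Theta_v$ is $\F_v$-measurable, $\Theta_\rt=1$, and $\Theta_v=\sum_{v\to w}\bE[\Theta_w|\F_v]$. For $v\to w$, let $Z_w=\Theta_w-\bE[\Theta_w|\F_v]$. The energy of $\Theta$ is
\[
\En(\Theta):=\sum_{v\in V}\sum_{v\to w}\bE\big[R_w\Theta_w^2+S_vZ_w^2\big],
\]
and $\En$ denotes the infimum of $\En(\Theta)$ over all adapted flows.
\end{definition}

We also define a deterministic recursion on functions of $t\ge1$. Let $p^N_v\equiv1$ for $|v|=N$ and, for $|v|<N$,
\begin{equation}\label{rec}
\frac{p^N_v(t)}{1-p^N_v(t)}=\sum_{v\to w}\frac{\tilde p^N_w(t)}{1-\tilde p^N_w(t)},
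\qquad
\tilde p^N_w(t)=\bE\Big[\frac t{t+R_w}\,p^N_w(t+R_w)\Big].
\end{equation}
Note that $\tilde p_w^N(t)\le\bE[t/(t+R_w)]<1$. The recursion is monotone, so $p_v^N$ and $\tilde p_w^N$ decrease in $N$ to limits $p_v$ and $\tilde p_w$, which again satisfy \eqref{rec}. Put $p=p_\rt(1)$.

\begin{theorem}\label{th:exact}
For any independent conductances in $(0,\infty)$ on any infinite, locally finite, rooted tree,
\begin{equation}\label{three}
p\ \le\ \frac1{1+\En}\ \le\ \bE\Big[\frac1{1+\Res}\Big]\ \le\ 2p .
\end{equation}
In particular, RWRC is transient if and only if $p>0$, and if and only if there is an adapted flow with finite energy.
\end{theorem}

For deterministic resistances, $\En=\Res$ by Thomson's principle. In the limiting case $R_e\in\{0,\infty\}$, \eqref{three} becomes Lyons' two-sided estimate for the survival probability of percolation \cite{L92}.

\subsection{Two kinds of laws}
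We return to i.i.d.~conductances. We say that their law has \emph{positive index} if there are $\alpha>0$ and $K_0<\infty$ such that
\begin{equation}\label{H}
\Phi(x\lambda)\le K_0\,x^\alpha\,\Phi(\lambda)\qquad\text{for all }x,\lambda\in[0,1].
\end{equation}

\begin{theorem}\label{th:dich}
\begin{enumerate}
\item If the law has positive index, then the following are equivalent on every tree: {\rm(a)} RWRC is transient; {\rm(b)} $\kappa>0$; {\rm(c)} $\sum_e\theta_e\Phi(\theta_e)<\infty$ for some unit flow $\theta$; {\rm(d)} $\kappa=\infty$.
\item Otherwise, there are two spherically symmetric trees with $\kappa=1$ such that RWRC is transient on one and recurrent on the other. Moreover, there is no function $F:[0,1]\to[0,\infty]$ such that, on every tree, transience is equivalent to the existence of a unit flow with $\sum_eF(\theta_e)<\infty$.
\end{enumerate}
\end{theorem}

We give two computations of $\kappa$. The first recovers the threshold of \cite{CHK} without regular variation. The second concerns a transition among trees which all have branching number $1$ and infinite branching-ruin number.

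\begin{corollary}\label{cor}
\begin{enumerate}
\item Suppose that $\Phi(\lambda)=\lambda^{\gamma+o(1)}$ as $\lambda\to0$, with $\gamma>0$. Then $\kappa=\infty$ if $\gamma\, br_r(\T)>1$, and $\kappa=0$ if $\gamma\, br_r(\T)<1$.
\item Suppose that $\bP(C_e\le1/t)\sim(\log t)^{-\gamma}$ as $t\to\infty$, and that $\T$ is spherically symmetric with $\log|\T_n|\sim a\,n^{1/(1+\gamma)}$, where $a,\gamma>0$. Then
\[
\kappa=\frac{\gamma^\gamma\,a^{1+\gamma}}{(1+\gamma)^{2+\gamma}} .
\]
\end{enumerate}
\end{corollary}

Theorem~\ref{th:exact} is proved in Section~\ref{sec:exact}, Theorem~\ref{th:kappa} in Section~\ref{sec:kappa}, and the remaining statements in Section~\ref{sec:dich}.

\section{Preliminary results}

The function $\Phi$ is continuous, strictly increasing and concave, with $\Phi(0)=0$. Therefore
\begin{equation}\label{conc}
\lambda\Phi'(\lambda)\le\Phi(\lambda),\qquad \Phi(x\lambda)\le x\Phi(\lambda)\qquad(\lambda>0,\ x\ge1).
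\end{equation}
For $\ell>0$, let
\[
J(\ell)=\int_0^1\ee^{-\ell\Phi(r)}\dd r,\qquad \Delta(\ell)=\log\frac{J(\ell)}{J(2\ell)} .
\]
The function $J$ decreases to $0$ and is log-convex. Hence
\begin{equation}\label{logconv}
J(s\ell)\le J(\ell)\ee^{-(s-1)\Delta(\ell)}\ \ (1\le s\le2),\qquad
J(s\ell)\ge J(\ell)\ee^{(1-s)\Delta(\ell)}\ \ (0<s\le1).
\end{equation}

\begin{lemma}\label{lem:J}
\begin{enumerate}
\item If $|v|=n\geq 1$, then $J(n)/2\le\bE[1/S_v]\le J(n)$.
\item For $\sigma\in(0,1)$, we have $(1-\sigma)J(\ell/\sigma)\le\max_{0\le r\le1}r\ee^{-\ell\Phi(r)}\le J(\ell)$.
\item If $(\theta,\lambda)$ is $s$-admissible, then $\theta_v\le J(s|v|)$ for all $v\ne\rt$.
\item If \eqref{H} fails, then $\Delta$ is unbounded on the positive integers.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $J(n)=\bE[(1-\ee^{-X})/X]$ with $X=S_v-1$, and $(1-\ee^{-x})/x$ lies between $1/(1+x)$ and $2/(1+x)$.

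(2) The upper bound holds because the integrand of $J$ decreases. If $D$ is the maximum, then $J(\ell/\sigma)\le\int_0^\infty(1\wedge D/r)^{1/\sigma}\dd r=D/(1-\sigma)$.

(3) As $\lambda$ is a barrier, $A_v\ge|v|\Phi(\lambda_v)$. Now use \eqref{adm} and (2).

(4) Let $M>1$. If $\Phi(\lambda/M)\le\Phi(\lambda)/2$ for all $\lambda\le1$, iteration gives \eqref{H}. So there is $\lambda\in(0,1]$ with $\Phi(\lambda/M)>\Phi(\lambda)/2$. Splitting the integral at $\lambda/M$, we get $J(2\ell)\le\lambda/M+\ee^{-\ell\Phi(\lambda)/2}J(\ell)$. Also, $J(\ell)\ge\lambda\ee^{-\ell\Phi(\lambda)}$. For $\ell=\lceil\log M/(2\Phi(\lambda))\rceil$, this yields
\[
J(2\ell)/J(\ell)\le\ee^{\Phi(1)}M^{-1/2}+M^{-1/4},
\]
which is arbitrarily small.
\end{proof}

\section{Proof of Theorem \ref{th:exact}}\label{sec:exact}

\subsection{Transience: the first two inequalities}
We first show that $\En\le1/p-1$, assuming as we may that $p>0$. Write $o_v=p_v/(1-p_v)$ and $\tilde o_w=\tilde p_w/(1-\tilde p_w)$, so that $o_v=\sum_{v\to w}\tilde o_w$. Let $\Theta_\rt=1$ and, for $v\to w$,
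\[
\bar\Theta_w=\Theta_v\,\frac{\tilde o_w(S_v)}{o_v(S_v)},\qquad
\Theta_w=\bar\Theta_w\,\frac{S_v\,p_w(S_w)}{S_w\,\tilde p_w(S_v)},\qquad
Q_v=\frac{S_v\Theta_v^2}{o_v(S_v)} .
\]
Here $0/0=0$; by induction, $\Theta_v=0$ whenever $p_v(S_v)=0$. By \eqref{rec}, $\bE[\Theta_w|\F_v]=\bar\Theta_w$, so $\Theta$ is an adapted flow. Since $S_w=S_v+R_w$ and $1+1/o_w=1/p_w$,
\begin{align*}
\bE\big[R_w\Theta_w^2+S_vZ_w^2+Q_w\,\big|\,\F_v\big]
&=\bE\Big[\frac{S_w\Theta_w^2}{p_w(S_w)}\,\Big|\,\F_v\Big]-S_v\bar\Theta_w^2\\
&=\frac{S_v\bar\Theta_w^2}{\tilde p_w(S_v)}-S_v\bar\Theta_w^2
=Q_v\,\frac{\tilde o_w(S_v)}{o_v(S_v)} .
\end{align*}
The sum of the right-hand side over the children of $v$ is $Q_v$. Taking expectations and summing over generations, we obtain $\En(\Theta)\le Q_\rt=1/p-1$.

For the second inequality, let $\Theta$ be any adapted flow with finite energy. As $S_v\ge1$, all $Z_w$, and hence all $\Theta_w$, are square integrable. Fix $N$ and, for $|v|\le N$, set
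\[
I_v=\sum_{u\in\T_N,\ u\ge v}\Theta_u=\Theta_v+\sum_{w>v,\ |w|\le N}Z_w .
\]
In each environment, $I$ is an ordinary flow from $\rt$ to $\T_N$, and $\bE[I_\rt]=1$. If $w'\ne w$ and $|w'|\le|w|$, then $Z_{w'}$ does not depend on $R_w$, whereas $Z_w$ integrates to zero with respect to $R_w$. So the $Z_w$, $w>v$, are centered and orthogonal given $\F_v$, and
\[
\bE[I_v^2|\F_v]=\Theta_v^2+\sum_{w>v,\ |w|\le N}\bE[Z_w^2|\F_v].
\]
By Thomson's principle and this identity,
\[
\bE\big[I_\rt^2(1+\Res^N_\rt)\big]\le\bE\Big[I_\rt^2+\sum_{0<|v|\le N}R_vI_v^2\Big]\le1+\En(\Theta).
\]
The Cauchy--Schwarz inequality gives $1=\bE[I_\rt]^2\le(1+\En(\Theta))\,\bE[1/(1+\Res^N_\rt)]$. It remains to let $N\to\infty$ and to optimize over $\Theta$.

\subsection{Recurrence: the third inequality}
We use the function from Marchal's sharpening \cite{Mar} of Lyons' estimate,
\[
\Gamma(x)=1-\exp\Big(-\frac{2x}{1-x}\Big),\qquad\Gamma(1)=1 .
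\]
We have $\Gamma''(x)=-4x(1-x)^{-4}(1-\Gamma(x))\le0$, $\Gamma(0)=0$ and $\Gamma'(0)=2$. Thus $\Gamma(x)\le2x$, and $y\Gamma(x)\le\Gamma(yx)$ for $y\in[0,1]$.

Fix $N$ and let $q_v(t)=\bE[t/(t+\Res_v^N)]$. We claim that $q_v\le\Gamma(p_v^N)$. This holds for $|v|=N$. If it holds for the children $w$ of $v$, then, by independence and Jensen's inequality,
\[
\tilde q_w(t):=\bE\Big[\frac t{t+R_w+\Res^N_w}\Big]=\bE\Big[\frac t{t+R_w}\,q_w(t+R_w)\Big]\le\Gamma\big(\tilde p_w^N(t)\big).
\]
By \eqref{sp}, $1+t/\Res^N_v\le\prod_{v\to w}(1+t/(R_w+\Res^N_w))$, and the factors are independent. Taking reciprocals and then expectations,
\[
1-q_v(t)\ge\prod_{v\to w}(1-\tilde q_w(t))\ge\prod_{v\to w}\big(1-\Gamma(\tilde p^N_w(t))\big)=1-\Gamma(p_v^N(t)).
\]
This proves the claim. Hence $\bE[1/(1+\Res)]\le q_\rt(1)\le2p_\rt^N(1)$ for every $N$, which completes the proof of Theorem~\ref{th:exact}.\qed

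\section{Proof of Theorem \ref{th:kappa}}\label{sec:kappa}

\subsection{Transience: the case $\kappa>1$}
Let $(\theta,\lambda)$ be $s$-admissible with $s>1$. Put $\Phi_u=\Phi(\lambda_u)$ and
\[
Y_u=\ee^{\Phi_u-\lambda_uR_u},\qquad M_v=\prod_{\rt<u\le v}Y_u,\qquad\Theta_v=\frac{\theta_v}{\theta_\rt}M_v .
\]
Since $\bE[Y_u]=1$, $\Theta$ is an adapted flow. From $Y_u^2\le\ee^{\Phi_u}Y_u$ and \eqref{conc} we get, when $\lambda_u>0$,
\[
\bE[Y_u^2]\le\ee^{\Phi_u},\qquad\operatorname{Var}(Y_u)\le\Phi_u\ee^{\Phi_u},\qquad
\bE[R_uY_u^2]\le\ee^{\Phi_u}\Phi'(\lambda_u)\le\frac{\Phi_u\ee^{\Phi_u}}{\lambda_u}.
\]
Let $v\to w$ with $\theta_w>0$; the other edges do not contribute to the energy. Since $\lambda_u\ge\lambda_w>0$ for $\rt<u\le w$, we have
\[
\bE[R_wM_w^2]\le\ee^{A_w}\Phi_w/\lambda_w,\qquad \bE[S_vM_v^2]\le\ee^{A_v}(1+A_v/\lambda_w).
\]
As $\theta_\rt Z_w=\theta_wM_v(Y_w-1)$ and $\lambda_w\le1$, it follows from \eqref{adm} that
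\[
\theta_\rt^2\,\bE[R_w\Theta_w^2+S_vZ_w^2]\le\theta_w^2\,\frac{\ee^{A_w}}{\lambda_w}(2+A_v)\Phi_w
\le\theta_w\int_{A_v}^{A_w}(2+x)\ee^{-(s-1)x}\dd x .
\]
By \eqref{fubini}, $\En(\Theta)\le\theta_\rt^{-1}\int_0^\infty(2+x)\ee^{-(s-1)x}\dd x<\infty$. Theorem~\ref{th:exact} gives transience.

\subsection{Recurrence: the case $\kappa<1$}
We assume that the walk is transient, and construct an $s$-admissible pair for every $s\in(0,1)$. We work up to a fixed generation $N$, with constants that do not depend on $N$. Write $\varphi=\ee^{-\Phi}$.

The first step replaces the random network by deterministic functions. It is motivated by the comparison, due to Lyons, Pemantle and Peres \cite{LPP}, between effective conductances and maximal flows with exponential capacities.

\begin{lemma}\label{lem:g}
There are non-increasing functions $g_v:(0,1]\to(0,1]$, $|v|\le N$, such that the functions $h_v(x)=\int_0^xg_v$ satisfy $h_v(x)=x$ for $|v|=N$ and
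\begin{equation}\label{hrec}
h_v(x)=\min\Big\{x,\ \sum_{v\to w}\int_0^x\varphi(r)g_w(r)\dd r\Big\}\qquad\text{for }|v|<N,
\end{equation}
and such that:
\begin{enumerate}
\item for $|v|<N$ and $r\in(0,1]$, either $h_v(r)=r$ or $g_v(r)=\varphi(r)\sum_{v\to w}g_w(r)$;
\item for $0<r'\le r\le1$, we have $g_v(r')\ge g_v(r)^{\Phi(r')/\Phi(r)}$;
\item $h_\rt(x)\ge\int_0^x\bE[\ee^{-r\Res}]\dd r$ for $x\in[0,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $g_v\equiv1$ for $|v|=N$. For $|v|<N$, let $G=\varphi\sum_{v\to w}g_w$, which is non-increasing, and let $D$ be the largest $x\in[0,1]$ with $\int_0^xG\ge x$. Set $g_v=1$ on $(0,D]$ and $g_v=G$ on $(D,1]$. For $r>D$ we have $G(r)\le r^{-1}\int_0^rG<1$, so $g_v$ is non-increasing. The concavity of $x\mapsto\int_0^xG$ gives \eqref{hrec} and (1).

We prove (2) by induction from generation $N$. It is clear if $r'\le D$. Otherwise, with $\tau=\Phi(r')/\Phi(r)\le1$,
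\[
g_v(r')\ge\varphi(r)^\tau\sum_{v\to w}g_w(r)^\tau\ge G(r)^\tau=g_v(r)^\tau .
\]

For (3), let $k_v(x)=\int_0^x\bE[\ee^{-r\Res_v^N}]\dd r\le x$. The function
\[
y\mapsto\int_0^x\ee^{-r/y}\dd r=y(1-\ee^{-x/y})
\]
is subadditive, because its ratio to $y$ is non-increasing. By \eqref{sp} and independence, $k_v(x)\le\sum_{v\to w}\int_0^x\varphi\dd k_w$. Moreover, $\int_0^x\varphi\dd k=\varphi(x)k(x)+\int_0^xk\dd(-\varphi)$ is monotone in the function $k$. So $k_v\le h_v$ by induction, and (3) follows from $\Res^N_\rt\le\Res$.
\end{proof}

Next we fix the constants. Let $\eps\in(0,1/4)$, $s=1-4\eps$ and $\eta=\eps^2/21$. Choose $x_0\in(0,1]$ with $\Phi(x_0)\le\eta$. Define a probability distribution on the positive integers by
\[
\nu_1=\ee^{-\eps\eta},\qquad\nu_k=c_0\ee^{-\eta k}\quad(k\ge2),
\]
where $c_0>0$ is the normalizing constant. Choose $K\ge6$ so large that
\begin{equation}\label{K}
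K^{-\eps}\le\eps^2\eta,\qquad c_0(K/2)^{2\eps}\ge1,
\end{equation}
and put $c=\eps/K$.

We optimize the barrier by dynamic programming. For $x\in[0,x_0]$, let $B_v(x)=2x$ if $|v|=N$ and, if $|v|<N$,
\begin{equation}\label{B}
B_v(x)=\min\Big\{2x,\ \sum_{v\to w}\ \max_{0\le y\le x}\ \ee^{-s\Phi(cy)}B_w(y)\Big\}.
\end{equation}
By induction, $B_v$ is continuous and non-decreasing, and $B_v(x)/x$ is non-increasing. For the last property, write $y=tx$ and maximize over $t\in[0,1]$.

The following proposition is the main step. The difficulty is that $h_v$ adds up the contributions of all levels $r$, whereas a barrier selects one level at each edge. If a significant part of $h_v$ comes from a high level $r$, then $g_v(r)$ is small there, so that $g_v(r)^s$ is much larger than $g_v(r)$. Lemma~\ref{lem:g}(2) will show that this gain exceeds the cost of raising the barrier to $r$.

\begin{proposition}\label{prop:B}
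For $|v|\le N$ and $x\in(0,x_0]$, we have
\begin{equation}\label{claim}
B_v(x)\ge h_v(x)\qquad\text{and}\qquad B_v(x)\ge x\,g_v(x)^s .
\end{equation}
\end{proposition}

\begin{proof}
Both inequalities hold at generation $N$. Let $|v|<N$, and assume that they hold on $(0,x_0]$ for all strict descendants of $v$. Fix $x$. It suffices to prove the first inequality at $v$. Indeed, it implies the second when $h_v(x)=x$. When $h_v(x)<x$, Lemma~\ref{lem:g}(1) shows that the sum in \eqref{B} is at least $x\varphi(x)^s\sum_{v\to w}g_w(x)^s\ge xg_v(x)^s$.

\smallskip
\noindent\emph{Step 1: a flow from $v$.}
For $w\ge v$, let $z_w=h_w(x)\in(0,x]$. As $g_w\le1$, at most a fraction $\eps$ of the integral $\int_0^xg_w$ comes from $[0,\eps z_w]$. Since $\Phi(\eps z_w)\le\eta\le\eps$, we also have $1-\varphi(\eps z_w)\ge(1-\eps)\Phi(\eps z_w)$. Therefore
\[
\int_0^x\varphi g_w\le z_w\big(1-(1-\eps)(1-\varphi(\eps z_w))\big)\le z_w\ee^{-(1-2\eps)\Phi(\eps z_w)},
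\]
and \eqref{hrec} gives, for $u\ge v$ with $|u|<N$,
\[
z_u\le\sum_{u\to w}z_w\ee^{-(1-2\eps)\Phi(\eps z_w)} .
\]
Define a flow $\theta$ from $v$ to $\T_N$ by setting $\theta_v=z_v$ and splitting $\theta_u$ proportionally to the terms of this sum. Then $\theta_w/z_w\le(\theta_u/z_u)\ee^{-(1-2\eps)\Phi(\eps z_w)}$ for $u\to w$. In particular $0<\theta_w\le z_w\le x$, and
\begin{equation}\label{gain}
h_w(x)\ge\theta_w\ee^{(1-2\eps)\tau_w},\qquad\text{where }\ \tau_w=\sum_{v<u\le w}\Phi(\eps\theta_u).
\end{equation}

\noindent\emph{Step 2: a family of barriers.}
For $k\ge1$ and $u\ge v$, let
\[
\mu_u^k=\max\{y\in[0,x]:\ \Phi(cy)\le k\,\Phi(\eps\theta_u)\}.
\]
This is non-decreasing in $k$ and non-increasing along paths, and $\mu_u^1=x\wedge K\theta_u\ge\theta_u$. Call $u$ \emph{saturated} if $B_u(\mu^1_u)=2\mu_u^1$. If $v$ is saturated, then $B_v(x)\ge2\theta_v\ge h_v(x)$ and we are done. Suppose that it is not.

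On each path from $v$ to $\T_N$, stop at the first vertex $w$ which is saturated or satisfies $\tau_w\ge\eta$. Such a vertex exists because generation $N$ is saturated. Let $W$ be the set of these vertices. They are strict descendants of $v$, they satisfy $\tau_w\le2\eta$, and $\sum_{w\in W}\theta_w=h_v(x)$.

If $v\le u<w$ for some $w\in W$, then $u$ is not saturated. As $B_u(y)/y$ is non-increasing, $B_u(\mu_u^k)<2\mu_u^k$ for \emph{every} $k$. The minimum in \eqref{B} is thus attained by the sum, and
\[
B_u(\mu_u^k)\ge\sum_{u\to u'}\ee^{-sk\Phi(\eps\theta_{u'})}B_{u'}(\mu^k_{u'}).
\]
We iterate this down to $W$ and average over $k$, to obtain
\[
B_v(x)\ge\sum_{w\in W}\ \sum_{k\ge1}\nu_k\,\ee^{-sk\tau_w}B_w(\mu_w^k).
\]
It is now enough to find, for each $w\in W$, one value of $k$ such that
\begin{equation}\label{goal}
\nu_k\,\ee^{-sk\tau_w}B_w(\mu_w^k)\ge\theta_w .
\end{equation}

\noindent\emph{Step 3: proof of \eqref{goal}.} There are three cases.

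\smallskip
\noindent\textbf{Case I: $w$ is saturated.} For $k=1$, the left-hand side of \eqref{goal} is at least $2\ee^{-3\eta}\theta_w\ge\theta_w$.

\smallskip
\noindent\textbf{Case II: $\tau_w\ge\eta$ and $h_w(\mu_w^1)\ge\theta_w\ee^{(1-3\eps)\tau_w}$.} Take $k=1$ again. By the first inequality of \eqref{claim} at $w$, the left-hand side is at least $\ee^{-\eps\eta}\ee^{\eps\tau_w}\theta_w\ge\theta_w$.

\smallskip
\noindent\textbf{Case III: $\tau_w\ge\eta$ and $h_w(\mu_w^1)<\theta_w\ee^{(1-3\eps)\tau_w}$.} By \eqref{gain}, we must have $\mu_w^1=K\theta_w<x$, and
\begin{equation}\label{far}
h_w(K\theta_w)\le2\theta_w,\qquad\int_{K\theta_w}^xg_w\ \ge\ \theta_w(\ee^{\eps\tau_w}-1)\ \ge\ \eps\eta\,\theta_w .
\end{equation}
There is $r\in[K\theta_w,x]$ with
\begin{equation}\label{r}
r\,g_w(r)^{1-\eps}\ge\theta_w .
\end{equation}
Otherwise $g_w(r)<(\theta_w/r)^{1+\eps}$ on this interval, and by \eqref{K} the integral in \eqref{far} would be less than $\theta_wK^{-\eps}/\eps\le\eps\eta\theta_w$.

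Put $a=-\log g_w(r)$. The first part of \eqref{far} gives $g_w(t\theta_w)\le2/t$ for $0<t\le K$. Taking $t=K$, we get $a\ge\log(K/2)>1$. Taking $t=6$ and using Lemma~\ref{lem:g}(2), we get
\[
\ee^{-1}\ge g_w(6\theta_w)\ge\exp\big(-a\,\Phi(6\theta_w)/\Phi(r)\big).
\]
Together with \eqref{conc}, this shows that
\[
\Phi(cr)\le\Phi(r)\le a\,\Phi(6\theta_w)\le\frac{6a}\eps\,\Phi(\eps\theta_w).
\]
Let $k=\lceil6a/\eps\rceil$. Then $\mu_w^k\ge r$ and $2\le k\le7a/\eps$, so that $3\eta k\le\eps a$. By the second inequality of \eqref{claim} at $w$ and by \eqref{r}, we have $B_w(r)\ge rg_w(r)^{1-4\eps}\ge\theta_w\ee^{3\eps a}$. Hence
\[
\nu_k\ee^{-sk\tau_w}B_w(\mu_w^k)\ge c_0\ee^{-3\eta k}B_w(r)\ge c_0\ee^{2\eps a}\theta_w\ge c_0(K/2)^{2\eps}\theta_w\ge\theta_w ,
\]
by \eqref{K}. This proves \eqref{goal}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th:kappa}]
By transience, $z=\int_0^{x_0}\bE[\ee^{-r\Res}]\dd r$ is positive. Lemma~\ref{lem:g}(3) and Proposition~\ref{prop:B} give $B_\rt(x_0)\ge z$.

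Set $\mu_\rt=x_0$ and $\vartheta_\rt=z$. Given $\mu_v>0$ and $\vartheta_v$, choose for each child $w$ a maximizer $\mu_w$ of $\ee^{-s\Phi(cy)}B_w(y)$ over $y\in[0,\mu_v]$. The maxima are positive, and we split $\vartheta_v$ among the children proportionally to them. By \eqref{B} and induction, for $0<|w|\le N$,
\[
\vartheta_w\le B_w(\mu_w)\exp\Big(-s\sum_{\rt<u\le w}\Phi(c\mu_u)\Big)\le2\mu_w\exp\Big(-s\sum_{\rt<u\le w}\Phi(c\mu_u)\Big).
\]
So the barrier $\lambda=c\mu$ and the flow $\theta=c\vartheta/2$ satisfy \eqref{adm} up to generation $N$, and $\theta_\rt=cz/2$ does not depend on $N$. A pointwise subsequential limit as $N\to\infty$ is an $s$-admissible pair. Since $\eps$ is arbitrary, $\kappa\ge1$.
\end{proof}

\section{Proof of Theorem \ref{th:dich}, Theorem \ref{th:rv} and Corollary \ref{cor}}\label{sec:dich}

\subsection{Laws with positive index}

\begin{proof}[Proof of Theorem \ref{th:dich}(1)]
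Theorem~\ref{th:kappa} gives (d)$\Rightarrow$(a)$\Rightarrow$(b).

Assume (b), and let $(\theta,\lambda)$ be $s$-admissible with $s>0$. By \eqref{H}, along any ray $\xi$,
\[
\sum_{v\in\xi}\Phi(\theta_v)\le K_0\sum_{v\in\xi}\ee^{-\alpha sA_v}\Phi(\lambda_v)\le K_0\int_0^\infty\ee^{-\alpha sx}\dd x .
\]
Thus $\sum_v\theta_v\Phi(\theta_v)<\infty$ by \eqref{fubini}. By \eqref{conc}, the same holds for $\theta/\theta_\rt$, which proves (c).

Assume (c). By \eqref{fubini}, for some $M<\infty$ the rays with $\sum_{v\in\xi}\Phi(\theta_v)\le M$ have positive $\theta$-measure. Let $\theta'\le\theta$ be the flow obtained by restricting $\theta$ to these rays. The function $\lambda=\theta$ is a barrier, and $A_v\le M$ whenever $\theta'_v>0$. So $(\ee^{-sM}\theta',\lambda)$ is $s$-admissible for every $s$, which proves (d).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:rv}]
For $\lambda\in(0,1]$,
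\[
\Phi(\lambda)\asymp\bE[1-\ee^{-\lambda R_e}]\asymp\bE[1\wedge\lambda R_e]=\lambda\int_0^{1/\lambda}L(t)t^{-m}\dd t .
\]
By Karamata's theorem \cite[Section 1.5]{BGT}, the right-hand side is regularly varying at $0$ with index $m\wedge1$. It is of order $\lambda^mL(1/\lambda)$ if $m<1$, and of order $\lambda$ if $m>1$. Potter's bounds \cite[Section 1.5]{BGT} then give \eqref{H} for any $0<\alpha<m\wedge1$, and \eqref{crit} is condition (c) of Theorem~\ref{th:dich}. For $m>1$ it becomes $\sum_e\theta_e^2<\infty$, which is the criterion for simple random walk.

Finally, $F(x)=\int_0^x\Phi$ is convex, and $F(x)\le x\Phi(x)\le2F(x)$. By Jensen's inequality, every unit flow satisfies $\sum_{v\in\T_n}\theta_v\Phi(\theta_v)\ge\frac12\Phi(1/|\T_n|)$. On a spherically symmetric tree, $\theta_v=1/|\T_{|v|}|$ is a unit flow. So (c) holds there if and only if $\sum_n\Phi(1/|\T_n|)<\infty$.
\end{proof}

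\subsection{The other laws}

\begin{proof}[Proof of Theorem \ref{th:dich}(2)]
We run the following construction twice. Let $\ell_0=0$ and $n_0=1$. Given $\ell_{j-1}$ and $n_{j-1}$, use Lemma~\ref{lem:J}(4) to choose an integer $\ell_j>\ell_{j-1}$ with
\begin{equation}\label{lj}
\Delta(\ell_j)\ge j(j+\ell_{j-1}+n_{j-1}),\qquad J(\ell_j)\le\frac1{jn_{j-1}} .
\end{equation}
Put $n_j=d_jn_{j-1}$, where
\[
d_j=\Big\lceil\frac{16}{J(\ell_j)}\Big\rceil\ \text{ for the first tree},\qquad
d_j=\Big\lceil\frac1{jn_{j-1}J(\ell_j)}\Big\rceil\ \text{ for the second}.
\]
Vertices of generation $\ell_{j-1}$ have $d_j$ children, and all other vertices have one. Thus $|\T_n|=n_j$ for $\ell_{j-1}<n\le\ell_j$, and for both trees
\begin{equation}\label{nj}
1/j\le n_jJ(\ell_j)\le17n_{j-1}.
\end{equation}

\noindent\emph{Both trees have $\kappa=1$.}
If $(\theta,\lambda)$ were $s$-admissible with $s\in(1,2]$, then Lemma~\ref{lem:J}(3), \eqref{logconv}, \eqref{lj} and \eqref{nj} would give
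\[
\theta_\rt\le n_jJ(s\ell_j)\le17n_{j-1}\ee^{-(s-1)\Delta(\ell_j)}\longrightarrow0 .
\]
So $\kappa\le1$. Now let $\sigma\in(0,1)$ and $s=\sigma^2$. Let $r_j$ maximize $\log r-s\ell_j\Phi(r)$ over $(0,1]$. Adding the inequalities which express the optimality of $r_j$ and of $r_{j+1}$, we see that $r_{j+1}\le r_j$. So we obtain a barrier by setting $\lambda_v=r_j$ for $\ell_{j-1}<|v|\le\ell_j$. For such $v$ we have $A_v\le\ell_{j-1}\Phi(1)+\ell_j\Phi(r_j)$. By Lemma~\ref{lem:J}(2), \eqref{logconv} and \eqref{nj},
\[
n_j\lambda_v\ee^{-sA_v}\ge(1-\sigma)\,n_jJ(\sigma\ell_j)\,\ee^{-\ell_{j-1}\Phi(1)}\ge\frac{1-\sigma}j\,\ee^{(1-\sigma)\Delta(\ell_j)-\ell_{j-1}\Phi(1)} .
\]
By \eqref{lj}, this is bounded away from $0$. A multiple of the flow $1/|\T_{|v|}|$ therefore satisfies \eqref{adm}, and $\kappa\ge1$.

\smallskip
\noindent\emph{The first tree is transient.}
Fix $N=\ell_i$. We show by downward induction on $j\le i$ that $\bP(\Res_v^N\le1)\ge1/2$ when $|v|=\ell_j$. This is clear for $j=i$. Assume it for $j$, and let $|v|=\ell_{j-1}$. The vertex $v$ is joined to its $d_j$ descendants $w\in\T_{\ell_j}$ by edge-disjoint paths, so
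\[
\frac1{\Res_v^N}\ge X:=\sum_w\frac{\mathbf 1\{\Res^N_w\le1\}}{1+S_w-S_v}.
\]
The terms are independent and lie in $[0,1]$. By Lemma~\ref{lem:J}(1), each has mean at least $J(\ell_j)/4$. Thus $\bE[X]\ge4$ and $\operatorname{Var}(X)\le\bE[X]$, and Chebyshev's inequality gives $\bP(X<1)\le4/9$. This completes the induction. Letting $i\to\infty$, we get $\bP(\Res\le1)\ge1/2$.

\smallskip
\noindent\emph{The second tree is recurrent.}
By \eqref{sp} and the subadditivity of $y\mapsto y/(1+ty)$, we have $1/(t+\Res_v^N)\le\sum_{v\to w}1/(t+R_w+\Res^N_w)$. Iterating gives $1/(1+\Res)\le\sum_{v\in\T_N}1/S_v$. With $N=\ell_j$, Lemma~\ref{lem:J}(1) yields $\bE[1/(1+\Res)]\le n_jJ(\ell_j)\le2/j$ for every $j$.

\smallskip
\noindent\emph{No function $F$ gives a criterion.}
Subdivide each edge of the first tree into two. This doubles $\sum_eF(\theta_e)$ for every flow, so it does not affect the finiteness of the sum. Electrically, it amounts to replacing each resistance on the first tree by a sum of two independent copies, and hence $\Phi$ by $2\Phi$. Since $\kappa(\T,2\Phi)=1/2$, Theorem~\ref{th:kappa} shows that RWRC is recurrent on the subdivided tree, whereas it is transient on the first tree.
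\end{proof}

\subsection{Computation of $\kappa$}

\begin{proof}[Proof of Corollary \ref{cor}]
(1) If $1/\gamma<b'<br_r(\T)$, then $A_v$ is bounded for the barrier $\lambda_v=|v|^{-b'}$, so $\kappa=\infty$ by \eqref{kappa} and \eqref{brr}. Conversely, for any $\gamma'>\gamma$, the ratio $\Phi(r)/r^{\gamma'}$ is bounded away from $0$ on $(0,1]$, so that $J(\ell)=O(\ell^{-1/\gamma'})$. If $\kappa>0$, Lemma~\ref{lem:J}(3) provides a nonzero flow with $\theta_v=O(|v|^{-1/\gamma'})$. Hence $br_r(\T)\ge1/\gamma$.

(2) Let $\beta=1/(1+\gamma)$. Karamata's theorem for Laplace transforms \cite[Section 1.7]{BGT} gives $\Phi(\ee^{-y})\sim y^{-\gamma}$ as $y\to\infty$. For $x>0$, the barrier $\lambda_v=\exp(-x|v|^\beta)$ thus has $A_v\sim x^{-\gamma}|v|^\beta/\beta$. Together with a multiple of the flow $1/|\T_{|v|}|$, it is $s$-admissible as soon as $x+sx^{-\gamma}/\beta<a$.

Conversely, let $(\theta,\lambda)$ be $s$-admissible. By always moving to a child with the largest flow, we find a ray $(v_n)$ with $\theta_{v_n}\ge\theta_\rt/|\T_n|$. With $y_n=-\log\lambda_{v_n}$, \eqref{adm} gives
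\[
y_n+sA_{v_n}\le(a+o(1))n^\beta .
\]
Let $x=\limsup y_n/n^\beta$. Since $\Phi$ is increasing, $\liminf A_{v_n}/n^\beta\ge(x')^{-\gamma}/\beta$ for every $x'>x$. Hence $x>0$ and $x+sx^{-\gamma}/\beta\le a$. We conclude that $\kappa=\max_{0<x<a}\beta x^\gamma(a-x)$, which is the stated value.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} S.~Adams and R.~Lyons. Amenability, Kazhdan's property and percolation for trees, groups and equivalence relations. \emph{Israel J. Math.} 75 (1991), 341--370.

\bibitem{BGT} N.~H.~Bingham, C.~M.~Goldie and J.~L.~Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.

\bibitem{CHK} A.~Collevecchio, C.~B.~Huynh and D.~Kious. The branching-ruin number as critical parameter of random processes on trees. arXiv:1811.08058.

\bibitem{CKS} A.~Collevecchio, D.~Kious and V.~Sidoravicius. The branching-ruin number and the critical parameter of once-reinforced random walk on trees. arXiv:1710.00567.

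\bibitem{CNT} A.~Collevecchio, T.-M.~Nguyen and J.~Thatcher. Non-homogeneous random processes on trees with polynomial growth. arXiv:2612.47612.

\bibitem{LN} D.-B.~Le and T.-M.~Nguyen. Once-excited random walks on general trees. arXiv:2602.16934.

\bibitem{L90} R.~Lyons. Random walks and percolation on trees. \emph{Ann. Probab.} 18 (1990), 931--958.

\bibitem{L92} R.~Lyons. Random walks, capacity and percolation on trees. \emph{Ann. Probab.} 20 (1992), 2043--2088.

\bibitem{LPP} R.~Lyons, R.~Pemantle and Y.~Peres. Resistance bounds for first-passage percolation and maximum flow. \emph{J. Combin. Theory Ser. A} 86 (1999), 158--168.

\bibitem{LP} R.~Lyons and Y.~Peres. \emph{Probability on Trees and Networks}. Cambridge University Press, 2016.

\bibitem{Mar} P.~Marchal. The best bounds in a theorem of Russell Lyons. \emph{Electron. Commun. Probab.} 3 (1998), 91--94.

\bibitem{MN} J.~Mills and T.-M.~Nguyen. Multi-excited random walks on general trees. arXiv:2610.40084.

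\bibitem{N} T.-M.~Nguyen. ``True'' self-avoiding walks on general trees. arXiv:2604.24389.

\bibitem{PP96} R.~Pemantle and Y.~Peres. On which graphs are all random walks in random environments transient? In \emph{Random Discrete Structures}, Springer, 1996. arXiv:math/0404087.

\bibitem{PP10} R.~Pemantle and Y.~Peres. The critical Ising model on trees, concave recursions and nonlinear capacity. \emph{Ann. Probab.} 38 (2010), 184--206.

\end{thebibliography}

\end{document}
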